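\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{es}[thm]{Example}

\newcommand{\nN}{\mathbb{N}}
\newcommand{\nK}{\mathbb{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\ord}{ord}

\title[Superattracting germs in positive characteristic]
{A short proof of the classification of superattracting germs in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ruggiero's classification of superattracting germs in one variable over an algebraically closed field of positive characteristic. The normal forms, and their uniqueness up to finitely many choices, follow from a single congruence. An independent estimate shows that every formal conjugacy between convergent superattracting germs converges, over any normed field of positive characteristic.
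\end{abstract}

\maketitle

\section*{Introduction}

Let $\nK$ be a field. By a \emph{superattracting germ} we mean a non-zero series $f\in\nK[[x]]$ of order at least $2$. Two germs $f,\wt f$ are \emph{formally conjugate} if $\wt f=\Phi^{-1}\circ f\circ\Phi$ for some series $\Phi$ of order $1$. Over the complex numbers, B\"ottcher's theorem \cite{Bot} says that the order is the only invariant. His construction extracts roots, and it extends to characteristic $p>0$ when the order is prime to $p$; see \cite[\S4]{FIP} for a recent account. When $p$ divides the order, new invariants appear.

From now on $\nK$ has characteristic $p>0$. There is a unique way to write $f(x)=g(x^{p^m})$ with $g'\neq0$. Let $d$ be the order of $g$, and let $d+r_0$ be the least exponent prime to $p$ that occurs in $g$. After the case $m=0$, $d=p$ had been treated in the thesis of Gardner Spencer (see the account in \cite{Rug}), Ruggiero \cite{Rug} obtained the following classification.

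\begin{introthm}\label{thm:A}
Let $\nK$ be algebraically closed, and let $f$ be a superattracting germ. If $p\nmid d$, then $f$ is formally conjugate to $x^{dp^m}$. If $p\mid d$, then $r_0$ is prime to $p$ and $f$ is formally conjugate to
\begin{equation}\label{eqn:A}
x^{dp^m}\Big(A\big(x^{p^{m+1}}\big)+b\,x^{r_0p^m}\Big),
\end{equation}
where $b\neq0$ and $A$ is a polynomial with $A(0)=1$ and $\deg A<r_0/(p-1)$. The germ $f$ determines $b$ up to a factor $\zeta\neq 0$ with $\zeta^{dp^m}=\zeta$.
\end{introthm}

This is a consequence of the main result of \cite{Rug}, recalled below as Theorem~\ref{thm:main}. That result offers a choice of the coefficients to be removed, and asserts that for each choice a conjugacy class contains only finitely many normal forms. Ruggiero also showed that formal conjugacy implies analytic conjugacy when $\nK$ is complete and algebraically closed. We prove this in a slightly stronger form.

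\begin{introthm}\label{thm:B}
Let $\nK$ be any field of characteristic $p>0$ with an absolute value. Every formal conjugacy between two convergent superattracting germs is convergent, and so is its inverse.
\end{introthm}

The only earlier proofs of these results that we know are those of \cite{Rug}. There the conjugacy equation is expanded into sums over multi-indices, and is solved for the conjugacy and the normal form simultaneously. This requires keeping track of the unknowns on which each coefficient depends. Convergence is obtained from an infinite product when $p\nmid d$. When $p\mid d$, it is obtained from the normal form and a piecewise linear sequence of exponents built for the purpose.

Here we conjugate by one map $x+tx^{j+1}+\cdots$ at a time. Ruggiero's function $\cJ$ assigns a level to each exponent, and we discard the terms of level greater than $j$. Composition on the right then contributes an explicit sum of monomials, and composition on the left contributes a single one (Proposition~\ref{prop:key}). This congruence gives the invariants, the normal forms and the finiteness statement. For Theorem~\ref{thm:B} we use no normal form: after a rescaling, Taylor's formula bounds the coefficients of the conjugacy by a geometric sequence.

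Several ingredients come from earlier work. The invariants $r_k$, the function $\cJ$ and its properties in Lemma~\ref{lem:J}, and the idea of proceeding by increasing level are from \cite{Rug}, where the leading terms of our congruence also appear. The $r_k$ are the indices of inseparability of Fried \cite{Fri} and Heiermann \cite{Hei}, and the expressions $r_k+p^kj$ are those that define Heiermann's generalized Hasse--Herbrand functions; see \cite[\S2]{Kea}. Removing terms by successive substitutions, with $t$ a root of a non-constant polynomial, is the method of Nguyen \cite[\S2]{Ngu} for right equivalence and of Monge \cite[\S2]{Mon} for Eisenstein polynomials. Monge also obtains finiteness by following all choices of roots. Finally, splitting off a jet longer than the order of the derivative is a familiar device from Hensel's lemma and Tougeron's implicit function theorem \cite{Tou}. No result of these works is assumed below. We do not discuss the separate theorem of \cite{Rug} on monomial maps in higher dimensions.

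Section~\ref{sec:inv} sets up the invariants. In Section~\ref{sec:nf} we state the precise classification and derive Theorem~\ref{thm:A} from it, and in Section~\ref{sec:proof} we prove it. Section~\ref{sec:conv}, which depends only on Section~\ref{sec:inv}, contains the proof of Theorem~\ref{thm:B}.

\section{Discrete invariants}\label{sec:inv}

We write $\nN=\{0,1,2,\dots\}$, and $\nu_p$ for the $p$-adic valuation, with $\nu_p(0)=\infty$. Given a superattracting germ $f$, we set $q=p^m$ and
\[
f(x)=g(x^q),\qquad g(y)=y^du(y),\qquad u(y)=\sum_{n\geq0}u_ny^n,
\]
where $g'\neq0$ and $u_0\neq0$. Thus $dq\geq2$.

For a series $\Phi=\sum_{n\geq1}\phi_nx^n$ with $\phi_1\neq0$, put $f^\Phi=\Phi^{-1}\circ f\circ\Phi$ and $\Phi^{(q)}(y)=\sum_n\phi_n^qy^n$. Since $\Phi(x)^q=\Phi^{(q)}(x^q)$, we have
\begin{equation}\label{eqn:conj}
f^\Phi(x)=\wt g(x^q),\qquad\text{where}\quad \wt g=\Phi^{-1}\circ g\circ\Phi^{(q)}.
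\end{equation}
The series $\wt g$ has order $d$, and $\wt g\,'\neq0$ by the chain rule. Hence $m$ and $d$ are invariants of conjugacy. We always write $\wt g=y^d\,\wt u$. For a linear map we find
\begin{equation}\label{eqn:linear}
\wt u_n=\lambda^{dq-1+qn}u_n\qquad\text{if }\Phi=\lambda x.
\end{equation}

\begin{defi}\label{def:r}
Let $e=\nu_p(d)$ and $\kappa(n)=\min\{\nu_p(n),e\}$. For $0\leq k\leq e$, set
\[
r_k=\min\{n\in\nN \mid u_n\neq0,\ \kappa(n)\leq k\}.
\]
\end{defi}

The condition $\kappa(n)\leq k$ is equivalent to $\nu_p(d+n)\leq k$ when $k<e$. So these numbers are finite, because $g'\neq0$, and they agree with those of \cite[\S2]{Rug}. We have $r_0\geq r_1\geq\dots\geq r_e=0$, and $r_0$ is prime to $p$ if $e>0$. By definition,
\begin{equation}\label{eqn:support}
u_n\neq0\quad\Longrightarrow\quad n\geq r_{\kappa(n)}.
\end{equation}
Since $\kappa(r_k)\leq k$, the set
\[
I=\{k \mid 0\leq k\leq e,\ \kappa(r_k)=k\}
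\]
consists of the indices $k$ such that $p^k\mid r_k$. For $k\in I$ the integer $(d+r_k)/p^k$ is prime to $p$: either $k<e$ and $\nu_p(r_k)=k<\nu_p(d)$, or $k=e$ and $r_k=0$. Therefore
\begin{equation}\label{eqn:ck}
c_k:=\frac{d+r_k}{p^k}\,u_{r_k}\neq0\qquad\text{for }k\in I.
\end{equation}

\section{Normal forms}\label{sec:nf}

\begin{defi}\label{def:J}
The \emph{level} of an exponent $n\in\nN$ is
\[
\cJ(n)=\max\Big(\{0\}\cup\Big\{\frac{n-r_k}{p^k}\ \Big|\ 0\leq k\leq\kappa(n)\Big\}\Big).
\]
We also set $\rho=r_0/(p-1)$, so that $p\rho=r_0+\rho$.
\end{defi}

\begin{lem}\label{lem:J}
The level has the following properties.
\begin{enumerate}[(a)]
\item $\cJ(n)=0$ if and only if $n\leq r_{\kappa(n)}$. In particular $\cJ(r_k)=0$ for all $k$, and a series that agrees with $u$ at all exponents of level $0$ has the same numbers $r_k$.
\item If $n\geq p\rho$, then $\cJ(n)=n-r_0$. If $n<p\rho$, then $\cJ(n)<\rho$.
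\item Every integer $j\geq1$ is the level of some exponent.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The equivalence holds because $(r_k)$ is non-increasing. If $n\leq r_k$ and $\kappa(n)\leq k$, it gives $\cJ(n)=0$, and the definition of $r_k$ involves only such exponents.

(b) The term $k=0$ in the definition of $\cJ(n)$ is $n-r_0$, and the others are at most $n/p$. If $n\geq p\rho$, then $n/p\leq n-r_0$. If $n<p\rho$, both numbers are less than $\rho$.

(c) Choose $k$ so that $n=r_k+p^kj$ is as small as possible. Then $\cJ(n)\leq j$. For $l=\kappa(r_k)\leq k$ we have $r_l\leq r_k$, so minimality forces $l=k$. Hence $p^k\mid n$ and $\cJ(n)=j$.
\end{proof}

The next statement is \cite[Theorem 3.6]{Rug}.

\begin{thm}\label{thm:main}
Let $\nK$ be algebraically closed, and let $f$ be a superattracting germ. For each integer $j$ with $0<j<\rho$, choose an exponent $N(j)$ of level $j$. Then $f$ is formally conjugate to a germ
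\[
x^{dq}\,a(x^q),
\]
where $a=1$ if $e=0$, while for $e>0$ the series $a=\sum_n a_ny^n$ is a polynomial of degree less than $p\rho$ such that:
\begin{enumerate}[(i)]
\item $a_0=1$;
\item $a_n=0$ whenever $\nu_p(n)=k<e$ and $n<r_k$;
\item $a_{r_k}\neq0$ for $0\leq k<e$;
\item $a_{N(j)}=0$ for $0<j<\rho$.
\end{enumerate}
Only finitely many germs of this form are formally conjugate to $f$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The case $e=0$ is contained in Theorem~\ref{thm:main}, so let $e>0$. An exponent $n>r_0$ prime to $p$ has level $n-r_0$. We may therefore choose $N(j)=r_0+j$ whenever $p\nmid r_0+j$, and the other $N(j)$ arbitrarily. By (ii), (iii), (iv) and the bound on the degree, $r_0$ is the only exponent prime to $p$ that occurs in $a$. Thus $a(y)=A(y^p)+by^{r_0}$ with $A(0)=1$, $\deg A<\rho$ and $b\neq0$.

Suppose that $\Phi$ conjugates two germs of the form \eqref{eqn:A}, and let $\lambda=\Phi'(0)$. Corollary~\ref{cor:inv} below, applied to the exponents $0$ and $r_0$, shows that $\lambda^{dq-1}=1$ and that $b$ is multiplied by $\zeta=\lambda^{qr_0}$. This factor satisfies $\zeta^{dq}=\zeta$.
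\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix an integer $j\geq1$. We write $v\equiv_j w$ if the series $v,w\in\nK[[y]]$ have the same coefficient at every exponent of level at most $j$. Levels will be estimated by the following restatement of Definition~\ref{def:J}:
\begin{equation}\label{eqn:star}
\parbox{0.82\textwidth}{if $0\leq k\leq e$, $p^k\mid n$ and $n\geq r_k+p^kj$, then $\cJ(n)\geq j$; if moreover $n>r_k+p^kj$, then $\cJ(n)>j$.}
\end{equation}

\begin{prop}\label{prop:key}
Let $\Phi=x+tx^{j+1}+O(x^{j+2})$ with $t\in\nK$. Then
\begin{equation}\label{eqn:key}
\wt u\ \equiv_j\ u+\sum_{k\in I}c_k\,t^{qp^k}y^{r_k+p^kj}-u_0^{j+1}\,t\,y^{dj}.
\end{equation}
Consequently:
\begin{enumerate}[(a)]
\item if $\cJ(n)<j$, then $\wt u_n=u_n$;
\item if $\cJ(n)=j$, then $\wt u_n$ is the value at $t$ of a non-constant polynomial that depends only on $f$ and $n$.
\end{enumerate}
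\end{prop}

\begin{proof}
We perform the two compositions in \eqref{eqn:conj} one after the other.

\smallskip
\emph{Composition on the right.}
Write $\Phi^{(q)}=y\psi$, where $\psi=1+t^qy^j+\cdots$. Then $g\circ\Phi^{(q)}=y^dv$, with
\[
v=u+\sum_nu_n\,y^n(\psi^{d+n}-1).
\]
Take $n$ with $u_n\neq0$, and let $k=\kappa(n)$. Both $n$ and $d$ are multiples of $p^k$, and $\psi^{p^k}=1+t^{qp^k}y^{p^kj}+\cdots$ is a series in $y^{p^k}$. Hence
\[
y^n(\psi^{d+n}-1)=\frac{d+n}{p^k}\,t^{qp^k}y^{n+p^kj}+\text{higher terms}
\]
is a series in $y^{p^k}$ too. By \eqref{eqn:support} we have $n\geq r_k$. So by \eqref{eqn:star} all its terms have level greater than $j$, except possibly the displayed one when $n=r_k$. The exponents $n$ with $n=r_{\kappa(n)}$ are exactly the $r_k$ with $k\in I$. Therefore
\begin{equation}\label{eqn:right}
v\equiv_j u+\sum_{k\in I}c_k\,t^{qp^k}y^{r_k+p^kj}.
\end{equation}
The exponents in this sum have level at least $j$, so $v$ agrees with $u$ at level $0$.

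\smallskip
\emph{Composition on the left.}
The set $S=\{n\in\nN\mid n\geq r_{\kappa(n)}\}$ is closed under addition. Indeed, if $n,n'\in S$ and $\kappa(n)\leq\kappa(n')$, then $\kappa(n+n')\geq\kappa(n)$, so $n+n'\geq r_{\kappa(n)}\geq r_{\kappa(n+n')}$. The series $u$ is supported in $S$, and the exponents outside $S$ have level $0$. Thus $v$ is supported in $S$, and so are its powers.

Write $\Phi^{-1}=x+\sum_{i\geq j}b_ix^{i+1}$, where $b_j=-t$. Then
\[
\wt u=v+\sum_{i\geq j}b_i\,y^{di}v^{i+1}.
\]
Each exponent in the sum has the form $n+di$ with $n\in S$ and $i\geq j$. With $k=\kappa(n)$, it is a multiple of $p^k$ and satisfies $n+di\geq r_k+p^kj$. Equality requires $i=j$, $d=p^k$ and $n=r_k$, in which case $k=e$ and $n=0$. By \eqref{eqn:star}, the term with $i=j$ and $n=0$ has level at least $j$, and all others have level greater than $j$. Hence $\wt u\equiv_j v-u_0^{j+1}ty^{dj}$. Together with \eqref{eqn:right}, this proves \eqref{eqn:key} and (a).

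\smallskip
\emph{Proof of (b).}
Let $\cJ(n)=j$, and choose $k\leq\kappa(n)$ with $n=r_k+p^kj$. Then $p^k\mid r_k$, so $k\in I$, and \eqref{eqn:key} contributes the monomial $c_kt^{qp^k}$ to $\wt u_n$. It is non-zero by \eqref{eqn:ck}, and the other indices in $I$ contribute other powers of $t$. The last term of \eqref{eqn:key} matters only if $n=dj$. In that case $j=\cJ(n)\geq dj/p^e$ forces $d=p^e$, so we may take $k=e$. Our monomial then has degree $qd\geq2$, and a linear term cannot cancel it.
\end{proof}

\begin{cor}\label{cor:inv}
For any conjugacy $\Phi$ with $\Phi'(0)=\lambda$, we have $\wt u_n=\lambda^{dq-1+qn}u_n$ at all exponents $n$ of level $0$. In particular the numbers $r_k$ and the function $\cJ$ are invariants of conjugacy.
\end{cor}

\begin{proof}
Conjugate first by $\lambda x$ and then by $\Phi/\lambda$. Apply \eqref{eqn:linear}, then Proposition~\ref{prop:key}(a) with $j=1$, and Lemma~\ref{lem:J}(a).
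\end{proof}

\begin{es}
Take $p=3$, $m=0$, $d=18$ and $(r_0,r_1,r_2)=(19,12,0)$, as in \cite[\S3]{Rug}. The exponents of level $1$ are $9$, $15$ and $20$. Conjugation by $x+tx^2$ adds $c_2t^9$, $c_1t^3$ and $c_0t$ to the corresponding coefficients, so any one of the three can be removed. The only exponent of level $2$ is $18$, and conjugation by $x+tx^3$ adds $c_2t^9+c_1t^3$ to its coefficient.
\end{es}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the integers $j\geq\max\{1,\rho\}$, set $N(j)=r_0+j$. By Lemma~\ref{lem:J}(b), we now have $\cJ(N(j))=j$ for all $j\geq1$, and every positive $n\geq p\rho$ is one of the $N(j)$. By Corollary~\ref{cor:inv}, all conjugates of $f$ share the same function $\cJ$. By the coefficients of a conjugate we mean those of its series $u$.

\smallskip
\emph{Existence.}
Choose $\lambda$ with $\lambda^{dq-1}u_0=1$, and set
\begin{equation}\label{eqn:steps}
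f_1=f^{\lambda x},\qquad f_{j+1}=f_j^{\Phi_j},\qquad \Phi_j=x+t_jx^{j+1}.
\end{equation}
Since $\nK$ is algebraically closed, Proposition~\ref{prop:key}(b) lets us choose $t_j$ so that the coefficient of $f_{j+1}$ at $N(j)$ vanishes. By Proposition~\ref{prop:key}(a), it remains zero at all later steps. The series $\lambda\,\Phi_1\circ\dots\circ\Phi_j$ converge $x$-adically to some $\Phi$, and $f^\Phi=\lim f_j$. Write $f^\Phi=x^{dq}a(x^q)$. Then $a_{N(j)}=0$ for all $j\geq1$. This gives (iv) and the bound on the degree when $e>0$, and shows that $a$ is constant when $e=0$. Conditions (i)--(iii) follow from Corollary~\ref{cor:inv}, the choice of $\lambda$, and Definition~\ref{def:r}.

\smallskip
\emph{Finiteness.}
We may assume $e>0$. Let $\Phi$ be any conjugacy such that $f^\Phi=x^{dq}a(x^q)$ is a normal form. By (i), the number $\lambda=\Phi'(0)$ satisfies $\lambda^{dq-1}u_0=1$, so it lies in a finite set. Put $\Psi_1=\Phi/\lambda$. Given $\Psi_j=x+t_jx^{j+1}+\cdots$, define $\Phi_j$ and $f_{j+1}$ by \eqref{eqn:steps}, and set $\Psi_{j+1}=\Phi_j^{-1}\circ\Psi_j=x+O(x^{j+2})$. Then $f^\Phi=f_j^{\Psi_j}$ for every $j$.

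For $j<\rho$, condition (iv) and Proposition~\ref{prop:key}(b) show that $t_j$ is a root of a non-constant polynomial determined by $f_j$. Hence there are finitely many possibilities for $f_\ell$, where $\ell=\lceil\rho\rceil$. The exponents $n<p\rho$ have level less than $\ell$, by Lemma~\ref{lem:J}(b). By Proposition~\ref{prop:key}(a), the coefficients of $a$ at these exponents are those of $f_\ell$, and they determine $a$.
\end{proof}

\section{Formal conjugacies converge}\label{sec:conv}

Now let $\nK$ be any field of characteristic $p$ with an absolute value. The absolute value is ultrametric, since it is bounded on the prime field. Let $\cO=\{z\in\nK \mid \abs{z}\leq1\}$. A series is \emph{convergent} if the absolute values of its coefficients grow at most geometrically. We keep the notation of Section~\ref{sec:inv}, and set
\[
h=d+r_0,\qquad g'(y)=c\,y^{h-1}+\cdots,\qquad c\neq0.
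\]

\begin{prop}\label{prop:est}
Let $\Phi=x+\sum_{n\geq2}\phi_nx^n$ satisfy $\Phi\circ\wt g=g\circ\Phi^{(q)}$. Suppose that $g,\wt g\in\cO[[y]]$ and that $\phi_n\in\cO$ for $n\leq h$. Then, with $\gamma=\abs{c}^{-1}\geq1$,
\[
\abs{\phi_n}\leq\gamma^{n-h}\qquad\text{for all }n\geq h.
\]
\end{prop}

\begin{proof}
Write $\Phi^{(q)}=P+W$, where $W=\sum_{i>h}\phi_i^qy^i$ and $P=y+\cdots\in\cO[y]$. Expanding $g(P+W)$ by the binomial theorem, we get
\begin{equation}\label{eqn:taylor}
\sum_{i\geq1}\phi_i\,\wt g^{\,i}=G_0+G_1W+\sum_{k\geq2}G_kW^k,
\end{equation}
where all $G_k$ lie in $\cO[[y]]$, and $G_1=g'\circ P=cy^{h-1}+\cdots$.

The estimate holds for $n=h$. Let $n>h$, assume it for smaller indices, and put $M=\gamma^{n-1-h}\geq1$. Then $\abs{\phi_i}\leq M$ for all $i<n$. We compare the coefficients of $y^{n+h-1}$ in \eqref{eqn:taylor}.
\begin{itemize}
\item The contribution of $G_0$ lies in $\cO$.
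\item The contribution of $G_1W$ is $c\phi_n^q$ plus an $\cO$-linear combination of the $\phi_i^q$ with $i<n$.
\item For $k\geq2$, the contribution of $G_kW^k$ is an $\cO$-linear combination of products $(\phi_{i_1}\cdots\phi_{i_k})^q$, with all $i_l>h$ and $\sum_l i_l\leq n+h-1$. Thus $\sum_l(i_l-h)\leq n-1-h$. So every $i_l$ is less than $n$, and the product has absolute value at most $M^q$.
\item The left side contributes an $\cO$-linear combination of the $\phi_i$ with $di\leq n+h-1$. If $d\geq2$, this forces $i<n$. If $d=1$, then $h=1$, and it forces $i\leq n$.
\end{itemize}
By the ultrametric inequality, either $\abs{c}\abs{\phi_n}^q\leq M^q$, or $d=1$ and $\abs{c}\abs{\phi_n}^q\leq\abs{\phi_n}$. In the first case $\abs{\phi_n}\leq\gamma^{1/q}M$. In the second case $q\geq2$, so $\abs{\phi_n}\leq\gamma^{1/(q-1)}$. In both cases $\abs{\phi_n}\leq\gamma M=\gamma^{n-h}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
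If the absolute value is trivial, every series converges, so assume that it is not. Let $f$ and $\wt f=f^\Phi$ be convergent. Replacing $f$ by $f^{\phi_1x}$ and $\Phi$ by $\Phi/\phi_1$, we may assume $\phi_1=1$.

Now conjugate all three of $f$, $\wt f$ and $\Phi$ by $\lambda x$. This preserves the relation $\wt f=f^\Phi$ and the integer $h$, and it multiplies each coefficient of $x^n$ by $\lambda^{n-1}$. Since $f$ and $\wt f$ converge and have no linear term, for $\abs{\lambda}>0$ small enough all their coefficients lie in $\cO$, and so do $\phi_1,\dots,\phi_h$. By \eqref{eqn:conj} and Proposition~\ref{prop:est}, the rescaled series $\Phi$ converges, and hence so does the original one. Exchanging $f$ and $\wt f$ shows that $\Phi^{-1}$ converges.
\end{proof}

In particular, when $\nK$ is complete and algebraically closed and $f$ is convergent, the conjugacies in Theorems~\ref{thm:A} and~\ref{thm:main} are analytic.

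\begin{thebibliography}{Mon}

\bibitem[B\"ot]{Bot}
L.~E. B\"ottcher,
\emph{The principal laws of convergence of iterates and their application to analysis} (Russian),
Izv. Kazan. Fiz.-Mat. Obshch. \textbf{14} (1904), 155--234.

\bibitem[FIP]{FIP}
A.~Ferraguti, P.~Ingram and C.~Pagano,
\emph{Abelian dynamical Galois groups over global function fields},
arXiv:2609.24920.

\bibitem[Fri]{Fri}
M.~Fried,
\emph{Arithmetical properties of function fields II. The generalized Schur problem},
Acta Arith. \textbf{25} (1973/74), 225--258.

\bibitem[Hei]{Hei}
V.~Heiermann,
\emph{De nouveaux invariants num\'eriques pour les extensions totalement ramifi\'ees de corps locaux},
J. Number Theory \textbf{59} (1996), 159--202.

\bibitem[Kea]{Kea}
K.~Keating,
\emph{Indices of inseparability in towers of field extensions},
arXiv:1402.5193.

\bibitem[Mon]{Mon}
M.~Monge,
\emph{A family of Eisenstein polynomials generating totally ramified extensions, identification of extensions and construction of class fields},
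arXiv:1109.4617.

\bibitem[Ngu]{Ngu}
H.~D. Nguyen,
\emph{The right classification of univariate power series in positive characteristic},
arXiv:1210.2868.

\bibitem[Rug]{Rug}
M.~Ruggiero,
\emph{Classification of one-dimensional superattracting germs in positive characteristic},
arXiv:1304.5601.

\bibitem[Tou]{Tou}
J.-C. Tougeron,
\emph{Id\'eaux de fonctions diff\'erentiables},
Springer, 1972.

\end{thebibliography}

\end{document}
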